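\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\G{\Gamma}
\def\La{\Lambda}
\def\wh{\widehat}
\def\<{\langle}
\def\>{\rangle}

\title[Profinite completions of free-by-free groups]
{Profinite completions of free-by-free groups, without Higman embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every finitely generated group $\G$ and every $r\ge2$, we construct a finitely generated subgroup $F_\infty\rtimes F_r$ of $(F_r\ast\G)\times F_r$ whose inclusion induces an isomorphism of profinite completions. Bridson proved this for $r=4$ and $\G$ recursively presented, using a universal finitely presented acyclic group. Our proof is elementary: it uses neither Higman's embedding theorem nor acyclic groups.
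\end{abstract}

\maketitle

The \emph{profinite completion} $\wh\G$ of a group $\G$ is the inverse limit of its finite quotients. Bridson \cite{Br} showed that if $\G$ is finitely generated, recursively presented and residually finite, then $\wh\G$ is a retract of the profinite completion of a finitely generated, residually finite free-by-free group. This note gives an elementary proof of his theorem, which is the case of the following statement in which $r=4$ and $\G$ is recursively presented and residually finite.

\begin{thmA}\label{t:main}
Let $\G$ be a finitely generated group and let $r\ge 2$. One can construct a finitely generated subgroup $M_\G\cong F_\infty\rtimes F_r$ of $(F_r\ast\G)\times F_r$ whose inclusion induces an isomorphism of profinite completions. If $\G$ is residually finite, then so is $M_\G$.
\end{thmA}

In particular $\wh\G$ is a retract of $\wh M_\G$, and the applications to torsion and cohomological dimension in \cite{Br} follow as they do there.

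As in \cite{Br}, the group $M_\G$ will be a fibre product over a group $U$ that contains $\G$. Bridson takes for $U$ a finitely presented acyclic group that has no non-trivial finite quotients and contains every finitely presented group. Its construction in \cite{Br-homology} rests on Higman's embedding theorem \cite{Higman} and on embeddings into finitely presented acyclic groups (see \cite{BDH}), and a further acyclic group is needed to reduce the number of generators to four. Palmer and Wu \cite[Corollary 0.4]{PW} obtain another universal group of this kind from Higman's theorem and the homology of labelled Thompson groups.

Two observations allow us to do without all of this. First, $U$ need not be finitely presented: it is enough that it can be obtained \emph{from $\G$} by adding finitely many generators and relations. Secondly, the homological condition required of $U$ can be met at the last moment, by passing to a universal central extension, provided that $\G$ lifts to that extension; a short commutator calculation guarantees the lift. The outcome is the following.

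\begin{thmA}\label{t:quotient}
Let $\G$ be a finitely generated group and let $r\ge2$. There is a non-trivial group $U$ and a homomorphism $\Psi:F_r\ast\G\to U$ such that:
\begin{enumerate}
\item $\Psi$ is injective on $\G$ and maps $F_r$ onto $U$;
\item $\ker\Psi$ is the normal closure of a finite set;
\item $U$ has no non-trivial finite quotients, and every central extension of $U$ splits.
\end{enumerate}
\end{thmA}

We assume the standard theory of free groups, free products, amalgams and HNN extensions \cite{LS}, and two further classical facts. A free product of residually finite groups is residually finite \cite{Gruenberg}. Every perfect group $Q$ has a \emph{universal central extension} $U\to Q$; the group $U$ is perfect and every central extension of $U$ splits \cite[\S5]{Milnor}.

\section{The Construction}

We begin with the criterion of Platonov and Tavgen \cite{PT}, in the asymmetric form of \cite{Br-genus}. The following direct proof needs no finiteness hypotheses.

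\begin{proposition}\label{p:fibre}
Let $U$ be a group satisfying condition \emph{(3)} of Theorem \ref{t:quotient}, let $p_i:G_i\to U$ $(i=1,2)$ be epimorphisms, and let $P=\{(g_1,g_2)\mid p_1(g_1)=p_2(g_2)\}$. Then $P\hookrightarrow G_1\times G_2$ induces an isomorphism of profinite completions.
\end{proposition}

\begin{proof}
Let $N_1=\ker p_1\times1$ and $N_2=1\times\ker p_2$. Then
$$P/N_2\cong G_1,\qquad P/N_1\cong G_2,\qquad P/N_1N_2\cong U.$$
Since $(G_1\times G_2)/N_1N_2\cong U\times U$ has no non-trivial finite quotients, $P$ maps onto every finite quotient of $G_1\times G_2$. This proves surjectivity. For injectivity, we must extend each epimorphism $\phi:P\to K$, with $K$ finite, to $G_1\times G_2$.

The normal subgroups $K_i=\phi(N_i)$ commute, and $K=K_1K_2$ because $K/K_1K_2$ is a finite quotient of $U$. Hence
$$E=\{(g,k_1,k_2)\in P\times K_1\times K_2\mid \phi(g)=k_1k_2\}$$
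is a central extension of $P$. The subgroup $L=\{(n_1n_2,\phi(n_1),\phi(n_2))\mid n_i\in N_i\}$ maps isomorphically onto $N_1N_2$. It is normal in $E$, since $k_1k_2$ acts on $K_i$ by conjugation as $k_i$ does. So $E/L$ is a central extension of $U$, and therefore splits. The preimage in $E$ of the image of a splitting contains $L$ and maps isomorphically onto $P$. It is thus the graph of a homomorphism $(\phi_1,\phi_2):P\to K_1\times K_2$, where $\phi=\phi_1\phi_2$ and $\phi_1(N_2)=\phi_2(N_1)=1$. Each $\phi_i$ descends to $G_i$, and $(g_1,g_2)\mapsto\phi_1(g_1)\phi_2(g_2)$ is the required extension.
\end{proof}

A group is \emph{finitely presented over} a subgroup $\G$ if it is obtained from $\G$ by adding finitely many generators and finitely many relations (cf.~\cite{Osin}). This notion is transitive. We write $a^b=b^{-1}ab$ and $[a,b]=a^{-1}a^b$, so that
\begin{equation}\label{e:comm}
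[ab,c]=[a,c]^b\,[b,c].
\end{equation}

The first of our two embeddings uses the \emph{mitosis} of Baumslag, Dyer and Heller \cite{BDH}, who iterated it infinitely often to kill homology. Two iterations are enough here, and the argument can be done by hand.

\begin{lemma}\label{l:lift}
Every finitely generated group $\G$ embeds in a group $\La$, finitely presented over $\G$, such that the inclusion $\G\hookrightarrow\La$ lifts to every central extension of $\La$.
\end{lemma}

\begin{proof}
For a finitely generated group $A$, let
$$m(A)=\<A,s,d\mid [a,b^s]=1,\ a^d=aa^s\ \ (a,b\in A)\>.$$
It suffices to impose these relations on generators of $A$. They hold in the HNN extension of $A\times A$ in which $s$ and $d$ conjugate $(a,1)$ to $(1,a)$ and $(a,a)$ respectively. So $A$ embeds in $m(A)$, and $m(A)$ is finitely presented over $A$. Since $a^s=[a,d]$, the commutator subgroup of $m(A)$ contains $A$.

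Now put $A=m(\G)$ and $\La=m(A)$, with $s,d$ denoting the letters added at the second step. Thus $\G\le[A,A]$. Let $\pi:E\to\La$ be a central extension.

We claim that $\pi^{-1}(\G)$ commutes with each $z\in\pi^{-1}(\G^s)$. As $A$ commutes with $\G^s$, the map $e\mapsto[e,z]$ sends $\pi^{-1}(A)$ into the central subgroup $\ker\pi$, and so is a homomorphism by \eqref{e:comm}. It kills $\ker\pi$ and has abelian image, so it factors through $A/[A,A]$. It therefore kills $\pi^{-1}(\G)$, as claimed.

Choose $\tilde s,\tilde d\in E$ over $s,d$, and put $\sigma(e)=[e,\tilde d]$ for $e\in\pi^{-1}(\G)$. Then $\pi\sigma(e)=\pi(e)^s$, so by the claim $\sigma(e)$ commutes with $\pi^{-1}(\G)$. By \eqref{e:comm} again, $\sigma$ is a homomorphism. It kills $\ker\pi$, so it induces a homomorphism $\G\to E$ lifting $\gamma\mapsto\gamma^s$. Conjugating by $\tilde s^{-1}$ gives a lift of the inclusion.
\end{proof}

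The second embedding is a variant of the Adian--Rabin construction, in the form due to Gordon \cite[Lemma 3.6]{Miller}. Chiodo \cite[Lemma 4.3]{Chiodo} used that construction to prove the next lemma for finitely presented groups.

\begin{lemma}\label{l:two}
Every finitely generated group $\La$ embeds in a non-trivial $2$-generator group $Q$ that is finitely presented over $\La$ and has no non-trivial finite quotients.
\end{lemma}

\begin{proof}
In the Baumslag--Solitar group $B=\<a,b\mid (a^2)^b=a^3\>$, the element $h=[a,a^b]$ is non-trivial by Britton's lemma. It dies in every finite quotient: there $a^2$ and $a^3$ have the same order, so $a$ has odd order and is a power of $a^2$, whence $a^b$ is a power of $a^3$.

Choose non-trivial elements $\lambda_0,\dots,\lambda_n$ generating $\La\ast B$, with $\lambda_0=\lambda_1=\lambda_2=h$. In $\La\ast B\ast\<t\>$, the elements
$$u_i=t^{2i}\lambda_i\,t^{-2i-1}\qquad(0\le i\le n)$$
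freely generate a free group, because in a reduced word in the $u_i^{\pm1}$, any two consecutive letters $\lambda_i^{\pm1},\lambda_j^{\pm1}$ are separated by a non-zero power of $t$. In the free group $F(x,y)$, the elements
$$v_0=y^2,\qquad v_1=yxy^{-1},\qquad v_i=x^iyx^{-i}\quad(2\le i\le n)$$
also freely generate a free group. Indeed, they are a basis for the fundamental group of the following folded graph \cite{Stallings}, based at $0$: take a path of $x$-edges with vertices $0,\dots,n$, attach $y$-loops at $2,\dots,n$, attach a $y$-cycle of length two at $0$, and attach an $x$-loop at the other vertex of that cycle. We may therefore form the amalgamated free product
$$Q=\<\,\La\ast B\ast\<t\>,\ F(x,y)\mid u_i=v_i\ \ (0\le i\le n)\,\>.$$
It contains $\La\ast B$ and is finitely presented over $\La$.

The subgroup $\<y,t\>$ contains $v_0=u_0$, hence $h$, hence $u_1=v_1$, hence $x$. It then contains every $v_i=u_i$, and so every $\lambda_i$. Thus $Q=\<y,t\>$.

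In a finite quotient of $Q$ we have $h=1$, so $v_0=v_1=v_2=t^{-1}$. From $v_0=v_1$ we get $x=y^2$, and then $v_0=v_2$ reads $y^2=y$. Hence $y=t=1$, and the quotient is trivial.
\end{proof}

We now pass to the universal central extension. Its use in connection with Proposition \ref{p:fibre} goes back to Bass and Lubotzky \cite{BL}, and the last paragraph of the proof adapts the usual argument that it inherits finite presentability (see \cite{Br-decision}).

\medskip
\noindent{\bf Proof of Theorem \ref{t:quotient}.}
Let $\G\le\La\le Q$ be given by Lemmas \ref{l:lift} and \ref{l:two}, and let $G=F_r\ast\G$. Extend the inclusion of $\G$ to a homomorphism $p:G\to Q$ that maps $F_r$ onto $Q$. As $Q$ is finitely presented over $\G$, finitely many Tietze moves replace the added generators by a basis of $F_r$. So $\ker p$ is the normal closure of a finite set $S$.

Being finitely generated without non-trivial finite quotients, $Q$ is perfect. Let $\pi:U\to Q$ be its universal central extension. Lift $p$ to a homomorphism $\Psi:G\to U$, using freeness on $F_r$ and Lemma \ref{l:lift} (applied to $\pi^{-1}(\La)$) on $\G$. Then $\Psi$ is injective on $\G$, because $p$ is.

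If a subgroup $V\le U$ maps onto $Q$, then $U=V\ker\pi$, so $U=[U,U]=[V,V]\le V$. Taking $V=\Psi(F_r)$ completes the proof of (1). Taking $V$ of finite index shows that $U$ has no non-trivial finite quotients. Central extensions of $U$ split by universality, so (3) holds.

For (2), let $C$ be the normal closure in $G$ of the commutators $[\rho,g]$, where $\rho\in S$ and $g$ runs over a finite generating set of $G$. Since $\Psi(S)$ is central, $C\le\ker\Psi\le\ker p$. The image of $S$ in $G/C$ is central, so $(\ker p)/C$ is a finitely generated abelian group. Its subgroup $(\ker\Psi)/C$ is therefore finitely generated, and (2) follows.
\qed

\medskip
The remaining step is Bridson's \cite{Br}, with condition (2) in place of the finite presentability of $U$.

\medskip
\noindent{\bf Proof of Theorem \ref{t:main}.}
Take $\Psi:G=F_r\ast\G\to U$ from Theorem \ref{t:quotient}, let $N=\ker\Psi$, and define
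$$M_\G=\{(g,f)\in G\times F_r\mid\Psi(g)=\Psi(f)\}=(N\times1)\rtimes\Delta,$$
where $\Delta=\{(f,f)\mid f\in F_r\}\cong F_r$. By Proposition \ref{p:fibre}, the inclusion $M_\G\hookrightarrow G\times F_r$ induces an isomorphism of profinite completions. If $\G$ is residually finite, then so are $G\times F_r$ and its subgroup $M_\G$.

To generate $M_\G$, take a basis of $\Delta$, finitely many elements of $M_\G$ whose first coordinates generate $G$, and the elements $(\nu,1)$ with $\nu$ in a finite normal generating set of $N$. The subgroup they generate contains $(\nu^g,1)$ for every $g\in G$, so it contains $N\times1$ as well as $\Delta$. Thus $M_\G$ is finitely generated.

Finally, $U$ is infinite and not free, by (3). So $R=N\cap F_r$ is a non-trivial normal subgroup of infinite index in $F_r$, and hence is free of infinite rank. As $N$ meets every conjugate of $\G$ trivially, the Kurosh subgroup theorem expresses $N$ as the free product of a free group and a non-empty family of conjugates of $R$. Therefore $N\cong F_\infty$.
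\qed

\section{Finite presentability}

If $\G$ is finitely presented, then so is $U$, by condition (2). Conversely, a finitely generated subgroup of a finitely presented group is recursively presented, so the hypothesis on $\G$ in \cite{Br} is unavoidable as long as $U$ is required to be finitely presented. Condition (2) is exactly what the fibre product needs: if $M_\G$ is finitely generated, then $N$ is the normal closure in $G$ of a finite set, because $M_\G/(N\times1)\cong F_r$ is finitely presented.

There are uncountably many finitely generated, residually finite groups \cite{Neumann}, and only countably many of them are recursively presented. Theorem \ref{t:main} applies to them all.

\begin{thebibliography}{99}

\bibitem{BL} H.~Bass and A.~Lubotzky, \emph{Nonarithmetic superrigid groups: counterexamples to Platonov's conjecture}, Ann. of Math. (2) \textbf{151} (2000), 1151--1173.

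\bibitem{BDH} G.~Baumslag, E.~Dyer and A.~Heller, \emph{The topology of discrete groups}, J. Pure Appl. Algebra \textbf{16} (1980), 1--47.

\bibitem{Br-decision} M.~R. Bridson, \emph{Decision problems and profinite completions of groups}, arXiv:0810.0390.

\bibitem{Br-genus} M.~R. Bridson, \emph{The strong profinite genus of a finitely presented group can be infinite}, J. Eur. Math. Soc. \textbf{18} (2016), 1909--1918.

\bibitem{Br-homology} M.~R. Bridson, \emph{The homology of groups, profinite completions, and echoes of Gilbert Baumslag}, arXiv:1907.08072.

\bibitem{Br} M.~R. Bridson, \emph{Profinite completions of free-by-free groups contain everything}, arXiv:2312.06539.

\bibitem{Chiodo} M.~Chiodo, \emph{Finitely annihilated groups}, arXiv:1007.2706.

\bibitem{Gruenberg} K.~W. Gruenberg, \emph{Residual properties of infinite soluble groups}, Proc. London Math. Soc. (3) \textbf{7} (1957), 29--62.

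\bibitem{Higman} G.~Higman, \emph{Subgroups of finitely presented groups}, Proc. Roy. Soc. London Ser. A \textbf{262} (1961), 455--475.

\bibitem{LS} R.~C. Lyndon and P.~E. Schupp, \emph{Combinatorial group theory}, Springer, 1977.

\bibitem{Miller} C.~F. Miller III, \emph{Decision problems for groups: survey and reflections}, in: Algorithms and classification in combinatorial group theory, MSRI Publ. 23, Springer, 1992, 1--59.

\bibitem{Milnor} J.~Milnor, \emph{Introduction to algebraic $K$-theory}, Ann. of Math. Studies 72, Princeton Univ. Press, 1971.

\bibitem{Neumann} B.~H. Neumann, \emph{Some remarks on infinite groups}, J. London Math. Soc. \textbf{12} (1937), 120--127.

\bibitem{Osin} D.~V. Osin, \emph{Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems}, Mem. Amer. Math. Soc. \textbf{179} (2006), no.~843.

\bibitem{PW} M.~Palmer and X.~Wu, \emph{Embedding groups into acyclic groups}, arXiv:2510.16879.

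\bibitem{PT} V.~P. Platonov and O.~I. Tavgen, \emph{Grothendieck's problem on profinite completions of groups}, Soviet Math. Dokl. \textbf{33} (1986), 822--825.

\bibitem{Stallings} J.~R. Stallings, \emph{Topology of finite graphs}, Invent. Math. \textbf{71} (1983), 551--565.

\end{thebibliography}

\end{document}
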